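\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Magnetic inverse scattering at fixed energy]{A short proof of uniqueness in magnetic inverse scattering at fixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of P\"aiv\"arinta, Salo and Uhlmann that, in dimensions $n \geq 3$, the scattering matrix at one energy determines an exponentially decaying magnetic field and electric potential. The hypotheses are unchanged. The pseudodifferential construction of complex geometrical optics solutions is replaced by one Carleman estimate, proved by integration by parts. The analytic continuation in the complex frequency is replaced by repeated use of one approximation lemma.
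\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $n \geq 3$, and consider in $\mR^n$ the magnetic Schr\"odinger operator
\[
H = \sum_{j=1}^n (D_j + A_j)^2 + V, \qquad D_j = -i \partial/\partial x_j.
\]
The potentials are real, and for some $\gamma_0 > 0$ they satisfy
\begin{equation} \label{assumptions}
A \in e^{-\gamma_0\br{x}} W^{1,\infty}(\mR^n;\mR^n), \qquad V \in e^{-\gamma_0\br{x}} L^{\infty}(\mR^n;\mR),
\end{equation}
where $\br{x} = (1+\abs{x}^2)^{1/2}$. The magnetic field is the $2$-form $dA$, with components $\partial_j A_k - \partial_k A_j$. The scattering matrix $\Sigma_\lambda$ of $H$ at energy $\lambda$ is recalled in Section \ref{sec:prelim}. Our purpose is to give a simpler proof of the following result of P\"aiv\"arinta, Salo and Uhlmann \cite[Theorem 1.1]{PSU}.

\begin{thm} \label{thm:main}
Let $(A,V)$ and $(A',V')$ be two pairs as in \eqref{assumptions}. If their scattering matrices $\Sigma_\lambda$ and $\Sigma_\lambda'$ agree at one energy $\lambda > 0$, then $dA = dA'$ and $V = V'$.
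\end{thm}

We first recall the history. For $A = 0$ and compactly supported $V$ the result goes back to \cite{Nachman}, \cite{Novikov88}, \cite{Ramm}, and it is closely tied to the complex geometrical optics solutions of Sylvester and Uhlmann \cite{SU}. Novikov \cite{Novikov94} treated exponentially decaying $V$, and Eskin and Ralston \cite{ER} included a magnetic potential, assuming many derivatives. For $A=0$, Uhlmann and Vasy \cite{UV} gave a proof based on the density of scattering solutions, following Melrose \cite{Melrose}. The proof in \cite{PSU} extends their scheme. Two dimensional results, on surfaces with Euclidean ends, are in \cite{GST} and \cite{PT}.

There are two main difficulties. First, one needs global complex geometrical optics solutions although the first order term is not small. In \cite{PSU} they are obtained by conjugating with semiclassical pseudodifferential operators, as in \cite{NU} and \cite{Salo}. Second, these solutions grow much faster than the potentials decay, so the integral identity given by the data does not directly apply to them. In \cite{UV} and \cite{PSU} this is overcome by continuing the Faddeev Green operator analytically and applying the analytic Fredholm theorem.

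The present proof uses none of these tools. Its steps are as follows.
\begin{enumerate}
\item[1.] Equality of the scattering matrices gives $((H-H')u|u') = 0$ for scattering solutions $u$ and $u'$. This is a short computation with the Lippmann-Schwinger equation.
\item[2.] Complex geometrical optics solutions come from a Carleman estimate with weight $\tau x_1 + 8s\br{x}^{1/2}$. The function $\br{x}^{1/2}$ is strictly subharmonic on every two dimensional plane, so a large $s$ absorbs the magnetic term. Since it is sublinear, the extra growth of the solutions is harmless however large $s$ is.
\item[3.] For every $b \in \mR^n$, solutions of growth $e^{b \cdot x + 2\delta\br{x}}$ can be approximated by solutions of growth $e^{b \cdot x + \delta\br{x}}$, where $\delta = \gamma_0/6$. Hence, if the identity holds for solutions growing like $e^{b \cdot x}$ and $e^{-b \cdot x}$, it still holds after $b$ is moved a distance $\delta$. Any $b$ is reached in finitely many moves.
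\end{enumerate}
Step 3 applies to all solutions of the given growth. The solutions in Step 2 therefore need not be unique or depend regularly on $\tau$, which is why a duality argument suffices to construct them.

Several ingredients are borrowed. Constructing solutions from a convexified Carleman estimate is the method of \cite{KSU}, used for magnetic operators on bounded domains in \cite{DKSU} and \cite{KU}. The closest predecessor of Step 2 is the two dimensional estimate of Guillarmou, Salo and Tzou \cite[Section 3]{GST}, where the weight also has a sublinear subharmonic correction. The case $b = 0$ of Step 3 is the density theorem of \cite{UV} and \cite{PSU}, and the division argument behind it goes back to Malgrange \cite{Malgrange}. Lemma \ref{lemma:cauchy} is due to Eskin and Ralston \cite{ER}, and the final recovery of the coefficients follows the usual lines, as in \cite{PSU}. What appears to be new is the use of the above weight for $n \geq 3$, and the continuation by moving $b$. We quote only the stationary description of the scattering matrix from \cite{H} and textbook analysis.

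Section \ref{sec:prelim} fixes notation and contains Step 1. Steps 2 and 3 occupy Sections \ref{sec:cgo} and \ref{sec:continuation}, and Section \ref{sec:uniqueness} completes the proof.

\section{Preliminaries} \label{sec:prelim}

Throughout, $\lambda > 0$ is fixed and $\delta = \gamma_0/6$. We write
\[
P_0 = -\Delta - \lambda, \qquad P = H - \lambda = P_0 + W, \qquad W = 2A \cdot D + q,
\]
where $q = A^2 + D \cdot A + V$. Then $\abs{A} + \abs{q} \leq C e^{-6\delta\br{x}}$, and $W$ is symmetric on $C_c^\infty$. Primes indicate the corresponding objects for $(A',V')$.

\subsection{Function spaces}

We use $(u|v) = \int u \bar{v} \,dx$ and its extensions by duality, and $\norm{\,\cdot\,}$ is the $L^2$ norm. The dot product on $\mC^n$ is bilinear, and $\hat{f}(\xi) = \int e^{-ix \cdot \xi} f \,dx$. If $\omega$ is a positive weight, the space $\omega Y$ has norm $\norm{u/\omega}_Y$. For $b \in \mR^n$ and integers $k$, set
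\[
X_b^k = e^{b \cdot x + k\delta\br{x}} H^1(\mR^n), \qquad \cN_b^k = \{ u \in X_b^k \,;\, Pu = 0 \}.
\]
An equivalent norm on $X_b^k$ is the sum of the weighted $L^2$ norms of $u$ and $\nabla u$, and $C_c^\infty$ is dense in $X_b^k$. Clearly
\begin{equation} \label{inclusion}
X_b^k \subseteq X_c^{k+1} \qquad \text{if } \abs{b-c} \leq \delta.
\end{equation}
The operators $W$ and $W'$ are bounded from $X_b^3$ to $e^{b \cdot x - 3\delta\br{x}} L^2$. Thus the form
\[
Q(u,u') = ((W-W')u|u')
\]
is continuous on $X_b^3 \times X_{-b}^3$ for every $b$. Also, $P$ is bounded from $X_{-b}^{-k}$ to the dual of $X_b^k$, so approximating $v$ by test functions gives
\begin{equation} \label{green}
(Pv|u) = 0 \qquad \text{for } v \in X_{-b}^{-k}, \ u \in \cN_b^k.
\end{equation}
The same holds for $P'$ and $P_0$, with their own solutions.

\subsection{Resolvents}

Let $M_\lambda = \{ \xi \in \mR^n \,;\, \abs{\xi}^2 = \lambda \}$, and put
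\[
Eg(x) = (2\pi)^{-n} \int_{M_\lambda} e^{ix \cdot \xi} g(\xi) \,\frac{dS(\xi)}{2\sqrt{\lambda}}, \qquad g \in L^2(M_\lambda).
\]
Write $R_\pm = (-\Delta - (\lambda \pm i0))^{-1}$. By the limiting absorption principle \cite[Section 14.3]{H}, these are right inverses of $P_0$, bounded from $\br{x}^{-1} L^2$ to $\br{x} H^2$, and
\begin{equation} \label{resolvents}
(R_- f_1|f_2) = (f_1|R_+ f_2), \qquad R_+ f - R_- f = 2\pi i\, E(\hat{f}|_{M_\lambda}).
\end{equation}
We need a right inverse for each linear weight as well. No control of its norm is required.

\begin{lemma} \label{lemma:inverse}
For each $b \in \mR^n$, $P_0$ has a bounded right inverse
\[
G_b : e^{b \cdot x - \delta\br{x}} L^2 \to e^{b \cdot x + \delta\br{x}} H^2,
\]
and one may take $G_0 = R_+$.
\end{lemma}
\begin{proof}
Let $b \neq 0$. The operator $e^{-b \cdot x} P_0 e^{b \cdot x}$ has symbol $p(\xi) = \abs{\xi}^2 - \abs{b}^2 - \lambda - 2i b \cdot \xi$. Its real and imaginary parts have independent gradients where $p = 0$, so $1/p$ is locally integrable. Split the Fourier multiplier $1/p$ into its parts inside and outside a large ball. The first part maps $L^1$ to $W^{2,\infty}$, and the second maps $L^2$ to $H^2$. Hence $G_b = e^{b \cdot x} p(D)^{-1} e^{-b \cdot x}$ has the stated property.
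\end{proof}

\subsection{Scattering matrix}

A \emph{scattering solution} for $H$, with datum $g \in L^2(M_\lambda)$, is a function $u \in X_0^3$ such that
\begin{equation} \label{ls_plus}
u + R_+ W u = Eg.
\end{equation}
It solves $Pu = 0$. Since $Wu$ decays exponentially, $u$ lies in the Agmon-H\"ormander space $B_2^* \subseteq \br{x} H^2$ used in \cite[Chapter XIV]{H}. The perturbation $W$ is symmetric and short range, and we use the following result \cite[Lemma 14.6.6 and Theorem 14.6.8]{H}: every $g \in L^2(M_\lambda)$ is the datum of a scattering solution $u$, and
\begin{equation} \label{ls_minus}
u + R_- W u = E \Sigma_\lambda g.
\end{equation}
This relation defines $\Sigma_\lambda$, and it is the scattering matrix considered in \cite[Section 2.3]{PSU}.

\begin{lemma} \label{lemma:identity}
If $\Sigma_\lambda = \Sigma_\lambda'$, then $Q(u,u') = 0$ whenever $u$ and $u'$ are scattering solutions for $H$ and $H'$, respectively.
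\end{lemma}
\begin{proof}
Let $g$ and $g'$ be the data of $u$ and $u'$. Take a scattering solution $\tilde{u}$ for $H'$ with datum $g$, and put $f = Wu - W'\tilde{u}$. Subtracting the equations \eqref{ls_plus} for $u$ and $\tilde{u}$, and then the equations \eqref{ls_minus}, we get
\[
\tilde{u} - u = R_+ f = R_- f.
\]
By \eqref{resolvents}, $\hat{f}$ vanishes on $M_\lambda$, and so $(f|Eg') = 0$. Now $(W-W')u = f + W' R_- f$, whence
\[
Q(u,u') = (f|u') + (R_- f|W'u') = (f|u' + R_+ W' u') = (f|Eg') = 0. \qedhere
\]
\end{proof}

\section{Complex geometrical optics solutions} \label{sec:cgo}

In this section $\nu, \mu \in \mR^n$ are orthonormal and $\zeta = \nu + i\mu$, so that $\zeta \cdot \zeta = 0$. Our goal is the following existence result.

\begin{prop} \label{prop:cgo}
Let $a \in W^{1,\infty}(\mR^n)$ satisfy $\zeta \cdot (D+A) a = 0$. For large $\tau$ there are solutions $u_\tau \in \cN_{\tau\nu}^1$ such that, as $\tau \to \infty$,
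\[
e^{-\tau \zeta \cdot x} u_\tau \to a \quad \text{and} \quad \tau^{-1} e^{-\tau \zeta \cdot x} \nabla u_\tau \to a \zeta \qquad \text{in } e^{\delta\br{x}} L^2.
\]
\end{prop}

We choose coordinates with $\nu = e_1$. For parameters $s, \tau \geq 1$ define
\[
\psi = 8s\br{x}^{1/2}, \qquad \varphi = \tau x_1 + \psi, \qquad m = \br{x}^{-3/2},
\]
and
\[
\norm{v}_*^2 = \int m \,(\abs{\nabla v}^2 + \tau^2 \abs{v}^2) \,dx.
\]
Note that $\abs{\nabla \psi} \leq 4s$ and $\abs{\partial^\beta \psi} \leq C_\beta\, s m$ for $\abs{\beta} \geq 2$. The Hessian of $\psi$ is
\[
\psi'' = 4sm \Big( I - \frac{3}{2} \frac{x \otimes x}{\br{x}^2} \Big).
\]
If $e \perp e_1$ is a unit vector, then $x_1^2 + (x \cdot e)^2 \leq \br{x}^2$, and therefore
\begin{equation} \label{subharmonic}
\psi''(e_1,e_1) + \psi''(e,e) \geq 2sm.
\end{equation}
This inequality is the source of the Carleman estimate.

\begin{lemma} \label{lemma:carleman}
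One can fix $s$ so that, for all large $\tau$,
\[
\norm{v}_* \leq \norm{e^{\varphi} P e^{-\varphi} v}, \qquad v \in C_c^\infty(\mR^n).
\]
\end{lemma}
\begin{proof}
Constants $C$ in this proof may depend on $s$ but not on $\tau$. Write $e^\varphi P_0 e^{-\varphi} = S + K$, where
\[
S = -\Delta - \abs{\nabla \varphi}^2 - \lambda, \qquad K = 2 \nabla \varphi \cdot \nabla + \Delta \varphi.
\]
Here $S$ is symmetric and $K$ is antisymmetric, so
\begin{equation} \label{square}
\norm{(S+K)v}^2 = \norm{Sv}^2 + \norm{Kv}^2 + ([S,K]v|v).
\end{equation}
Since $\varphi'' = \psi''$, direct computation gives
\[
[S,K] = -4 \nabla \cdot \psi'' \nabla + 4\psi''(\nabla \varphi, \nabla \varphi) - \Delta^2 \psi.
\]
Put $\theta = sm - \partial_1^2 \psi$, so that $\abs{\theta} + \abs{\nabla \theta} \leq Cm$. By \eqref{subharmonic} we have $\psi'' \geq sm + \theta$ on $e_1^\perp$. Separating the component $\partial_1 v$ from $\nabla v$, and using $\nabla \varphi = \tau e_1 + O(1)$, we obtain
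\begin{align*}
\psi''(\nabla v, \nabla \bar{v}) &\geq (sm + \theta) \abs{\nabla v}^2 - Cm \abs{\partial_1 v} \abs{\nabla v}, \\
\psi''(\nabla \varphi, \nabla \varphi) - \tfrac{1}{4} \Delta^2 \psi &\geq (sm - \theta) \tau^2 - Cm\tau.
\end{align*}
Consequently
\begin{multline} \label{commutator}
\tfrac{1}{4} ([S,K]v|v) \geq s \norm{v}_*^2 + \int \theta (\abs{\nabla v}^2 - \tau^2 \abs{v}^2) \,dx \\
- C \int m (\abs{\partial_1 v} \abs{\nabla v} + \tau \abs{v}^2) \,dx.
\end{multline}

The two integrals are controlled by $Sv$ and $Kv$. Indeed, one integration by parts in $(Sv|\theta v)$, together with $\abs{\nabla \varphi}^2 + \lambda = \tau^2 + O(\tau)$, shows that
\[
\Big\lvert \int \theta (\abs{\nabla v}^2 - \tau^2 \abs{v}^2) \,dx \Big\rvert \leq C \int m (\abs{Sv} + \abs{\nabla v} + \tau \abs{v}) \abs{v} \,dx,
\]
while the definition of $K$ gives
\[
\abs{\partial_1 v} \leq C \tau^{-1} (\abs{Kv} + \abs{\nabla v} + \abs{v}).
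\]
As $m \leq 1$, the Cauchy-Schwarz inequality bounds both integrals in \eqref{commutator} by $C\tau^{-1} (\norm{Sv}^2 + \norm{Kv}^2 + \norm{v}_*^2)$. It follows from \eqref{square} that, once $\tau$ is large in terms of $s$,
\[
\norm{e^\varphi P_0 e^{-\varphi} v} \geq \sqrt{s}\, \norm{v}_*.
\]

Finally, $e^\varphi W e^{-\varphi} v = 2A \cdot (Dv + iv \nabla \varphi) + qv$, and $\abs{\nabla \varphi} \leq 2\tau$ when $\tau \geq 4s$. Since $m^{-1/2}(\abs{A} + \abs{q})$ is bounded, this gives $\norm{e^\varphi W e^{-\varphi} v} \leq C_0 \norm{v}_*$ with $C_0$ independent of both $s$ and $\tau$. We take $s = (C_0+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cgo}]
Fix $s$ as in Lemma \ref{lemma:carleman}, and let $L = e^\varphi P e^{-\varphi}$, with formal adjoint $L^* = e^{-\varphi} P e^{\varphi}$. The equation for $a$ and $\zeta \cdot \zeta = 0$ give $P(e^{\tau \zeta \cdot x} a) = e^{\tau \zeta \cdot x} Pa$. Hence
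\begin{equation} \label{ansatz}
u_\tau = e^{\tau \zeta \cdot x} a + e^\varphi w
\end{equation}
solves $Pu_\tau = 0$ provided that $L^* w = F$, where $F = -e^{-\psi + i\tau \mu \cdot x} Pa$.

We claim that
\begin{equation} \label{source}
\abs{(F|v)} \leq \kappa \norm{v}_* \quad \text{for } v \in C_c^\infty, \qquad \text{where } \kappa = \kappa(\tau) \to 0.
\end{equation}
Put $\tilde{v} = e^{-\psi - i\tau \mu \cdot x} v$, so that $\abs{\nabla \tilde{v}} + \tau \abs{\tilde{v}} \leq C e^{-\psi} (\abs{\nabla v} + \tau \abs{v})$. For any vector field $Y \in C_c^\infty$,
\[
(F|v) = (Y - \nabla a | \nabla \tilde{v}) + (\nabla \cdot Y - (W - \lambda)a | \tilde{v}).
\]
The functions $\nabla a$ and $(W-\lambda)a$ are bounded, and $m^{-1/2} e^{-\psi} \in L^2$. Therefore
\[
\abs{(F|v)} \leq \big( C \norm{m^{-1/2} e^{-\psi} (Y - \nabla a)} + C_Y \tau^{-1} \big) \norm{v}_*.
\]
The first term in the bracket can be made arbitrarily small by a choice of $Y$ independent of $\tau$, and \eqref{source} follows.

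By \eqref{source} and Lemma \ref{lemma:carleman}, the antilinear functional $Lv \mapsto (F|v)$ is well defined on $L(C_c^\infty) \subseteq L^2$ and has norm at most $\kappa$. So there is $w \in L^2$ with
\[
\norm{w} \leq \kappa, \qquad (w|Lv) = (F|v) \quad \text{for all } v \in C_c^\infty.
\]
To estimate $\nabla w$, let $\norm{v}_\tau^2 = \norm{\nabla v}^2 + \tau^2 \norm{v}^2$. We have $\norm{v}_* \leq \norm{v}_\tau$ and $\norm{Lv - (\tau^2 - \Delta) v} \leq C\tau \norm{v}_\tau$, so that
\[
\abs{(w|(\tau^2 - \Delta)v)} \leq C \tau \kappa \norm{v}_\tau.
\]
By Plancherel's theorem, $w \in H^1$ and $\norm{w}_\tau \leq C\tau\kappa$. Thus $\norm{w} + \tau^{-1} \norm{\nabla w} \to 0$. Since $e^\psi \leq C e^{\delta\br{x}}$ and $\abs{\nabla \varphi} \leq 2\tau$, the function \eqref{ansatz} has all the required properties.
\end{proof}

The amplitudes are supplied by the Cauchy transform. The identity in the next lemma is from \cite{ER}.

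\begin{lemma} \label{lemma:cauchy}
For $f \in e^{-\gamma_0\br{x}} W^{1,\infty}$, the function
\[
\mathcal{C}f(x) = -\frac{1}{2\pi} \int_{\mR^2} \frac{f(x - y_1 \nu - y_2 \mu)}{y_1 + iy_2} \,dy
\]
is in $W^{1,\infty}$ and solves $\zeta \cdot \nabla \mathcal{C}f = -f$. If $\xi \in \mR^n$ is orthogonal to $\nu$ and $\mu$, then
\[
\int e^{ix \cdot \xi} e^{i\mathcal{C}f} f \,dx = \int e^{ix \cdot \xi} f \,dx.
\]
\end{lemma}
\begin{proof}
Write $\Phi = \mathcal{C}f$. The equation holds because $1/(2\pi(y_1+iy_2))$ is a fundamental solution of $\partial_{y_1} + i\partial_{y_2}$. The decay of $f$ and $\nabla f$ gives $\abs{\Phi} + \abs{\nabla \Phi} \leq C \br{x_T}^{-1}$, where $x_T$ is the projection of $x$ to the span of $\nu$ and $\mu$. Moreover
\[
(e^{i\Phi} - 1) f = i \zeta \cdot \nabla (e^{i\Phi} - 1 - i\Phi), \qquad e^{i\Phi} - 1 - i\Phi = O(\br{x_T}^{-2}).
\]
By the divergence theorem on large discs, $(e^{i\Phi}-1) f$ has integral zero over each plane parallel to $\nu$ and $\mu$. The factor $e^{ix \cdot \xi}$ is constant on these planes.
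\end{proof}

\section{Continuation of the integral identity} \label{sec:continuation}

We now extend Lemma \ref{lemma:identity} to solutions with arbitrarily large, but opposite, linear exponents.

\begin{prop} \label{prop:continuation}
If $\Sigma_\lambda = \Sigma_\lambda'$, then $Q = 0$ on $\cN_b^2 \times (\cN')_{-b}^2$ for every $b \in \mR^n$.
\end{prop}

This is a consequence of the following approximation lemma.

\begin{lemma} \label{lemma:runge}
Every $u \in \cN_b^2$ is the limit in $X_b^3$ of a sequence in $\cN_b^1$. If $b = 0$, the sequence can be chosen to consist of scattering solutions.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:continuation}]
Recall that $Q$ is continuous on $X_b^3 \times X_{-b}^3$. The case $b = 0$ thus follows from Lemmas \ref{lemma:identity} and \ref{lemma:runge}. Suppose that the claim holds for some $c \in \mR^n$, and let $\abs{b-c} \leq \delta$. By \eqref{inclusion}, $Q$ vanishes on $\cN_b^1 \times (\cN')_{-b}^1$. Applying Lemma \ref{lemma:runge} to $H$ at $b$ and to $H'$ at $-b$, we obtain the claim for $b$. Every point of $\mR^n$ is reached from $0$ in finitely many such steps.
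\end{proof}

We prove Lemma \ref{lemma:runge} first for the free equation. Let $\cE_0 = E(L^2(M_\lambda))$, and for $b \neq 0$ let
\[
\cE_b = \mathrm{span} \{ e^{-iz \cdot x} \,;\, z \in \mC^n, \ z \cdot z = \lambda, \ \abs{\im z - b} < \delta \}.
\]
In both cases the elements of $\cE_b$ lie in $X_b^1$ and are annihilated by $P_0$. We will use the Paley-Wiener theorem in the following form \cite[Theorem IX.13]{RS}. Suppose $h$ is holomorphic for $\abs{\im z} < \gamma_1$, and $\sup_{\abs{\eta} \leq \gamma} \norm{h(\,\cdot\, + i\eta)} < \infty$ for each $\gamma < \gamma_1$. Then $h|_{\mR^n}$ is the Fourier transform of a function which lies in $e^{-\gamma\br{x}} L^2$ for each $\gamma < \gamma_1$.

\begin{lemma} \label{lemma:free}
If $u_0 \in X_b^2$ and $P_0 u_0 = 0$, then $u_0$ is in the closure of $\cE_b$ in $X_b^3$.
\end{lemma}
\begin{proof}
Let $f \in e^{-b \cdot x - 3\delta\br{x}} H^{-1}$ be a continuous linear functional on $X_b^3$ which vanishes on $\cE_b$. By the Hahn-Banach theorem it is enough to show that $f(u_0) = 0$. The function $\hat{f}(z) = f(e^{-iz \cdot x})$ is holomorphic in the tube $\Omega = \{ \abs{\im z - b} < 3\delta \}$. Since $\hat{f}(\,\cdot\,+i\eta)$ is the Fourier transform of $e^{\eta \cdot x} f$, we have
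\begin{equation} \label{tube}
\sup_{\abs{\eta - b} < 3\delta} \norm{\br{\xi}^{-1} \hat{f}(\xi + i\eta)}_{L^2_\xi} < \infty.
\end{equation}

Let $\Gamma = \{ z \in \Omega \,;\, z \cdot z = \lambda \}$. The gradient of $z \cdot z - \lambda$ does not vanish on $\Gamma$, so $\Gamma$ is a complex manifold. It is connected, because $z \mapsto \im z$ is a proper map of $\Gamma$ onto a ball, and the fibre over $\eta$ is the sphere
\[
\{ \xi + i\eta \,;\, \xi \cdot \eta = 0, \ \abs{\xi}^2 = \lambda + \abs{\eta}^2 \},
\]
which is connected for $n \geq 3$.

Next, $\hat{f}$ vanishes on a nonempty open subset of $\Gamma$. For $b \neq 0$ this is the assumption on $f$. For $b = 0$ the assumption says that $\hat{f} = 0$ on $M_\lambda$. Then the function $z' \mapsto \hat{f}(z', \sqrt{\lambda - z' \cdot z'})$, which is holomorphic near $0 \in \mC^{n-1}$, vanishes for real $z'$ and hence identically.

It follows that $\hat{f} = 0$ on all of $\Gamma$, so $h(z) = \hat{f}(z)/(z \cdot z - \lambda)$ is holomorphic in $\Omega$. It is bounded on compact subsets, and $\abs{z \cdot z - \lambda} \geq \abs{\xi}^2/2$ for $z = \xi + i\eta \in \Omega$ with $\abs{\xi}$ large. By \eqref{tube},
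\[
\sup_{\abs{\eta - b} \leq \gamma} \norm{\br{\xi} h(\xi + i\eta)}_{L^2_\xi} < \infty \qquad \text{for } \gamma < 3\delta.
\]
Define $v$ by requiring that $e^{b \cdot x} v$ have Fourier transform $h(\,\cdot\, + ib)$. Then $P_0 v = f$. The Paley-Wiener theorem, applied to $h(z+ib)$ and $z_j h(z+ib)$, shows that $v \in X_{-b}^{-2}$. Hence $f(u_0) = (P_0 v|\bar{u}_0) = 0$ by \eqref{green}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:runge}]
By Lemma \ref{lemma:inverse}, $G_b W$ maps $X_b^3$ boundedly into $e^{b \cdot x + \delta\br{x}} H^2$. This space is contained in $X_b^1$, and it is compactly embedded in $X_b^3$ by Rellich's theorem. Thus $T = I + G_b W$ has closed range of finite codimension in $X_b^3$. Note that $P_0 T = P$.

If $u \in \cN_b^2$, then $Tu \in X_b^2$ and $P_0 Tu = 0$. Lemma \ref{lemma:free} gives $\ell_j \in \cE_b$ with $\ell_j \to Tu$ in $X_b^3$. We may arrange that $\ell_j \in \mathrm{Ran}\,T$. Indeed, let $\pi$ be the quotient map onto the finite dimensional space $X_b^3/\mathrm{Ran}\,T$, and choose a linear map $\sigma : \pi(\cE_b) \to \cE_b$ with $\pi\sigma = I$. Since $\pi \ell_j \to \pi Tu = 0$, we can replace $\ell_j$ by $\ell_j - \sigma\pi\ell_j$.

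By the open mapping theorem there are $u_j \to u$ in $X_b^3$ with $Tu_j = \ell_j$. Then $Pu_j = P_0 \ell_j = 0$ and $u_j = \ell_j - G_b W u_j \in X_b^1$. When $b = 0$, the equation $Tu_j = \ell_j$ is \eqref{ls_plus}.
\end{proof}

\section{Uniqueness result} \label{sec:uniqueness}

We now prove Theorem \ref{thm:main}. Let $\xi \in \mR^n$, and let $\nu, \mu$ be orthonormal vectors orthogonal to $\xi$. These exist since $n \geq 3$. Put $\zeta = \nu + i\mu$, and suppose that $\Phi, \Phi' \in W^{1,\infty}$ satisfy
\begin{equation} \label{transport}
\zeta \cdot (\nabla \Phi + A) = 0, \qquad \zeta \cdot (\nabla \Phi' + A') = 0.
\end{equation}
We apply Proposition \ref{prop:cgo} twice: to $H$ with the vector $\zeta$ and amplitude $a = e^{ix \cdot \xi + i\Phi}$, and to $H'$ with the vector $-\bar{\zeta} = -\nu + i\mu$ and amplitude $a' = e^{i\overline{\Phi'}}$. This yields $u_\tau \in \cN_{\tau\nu}^1$ and $u_\tau' \in (\cN')_{-\tau\nu}^1$ such that
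\begin{equation} \label{limits}
u_\tau \overline{u_\tau'} \to e^{ix \cdot \xi + i(\Phi - \Phi')}, \qquad \tau^{-1} (\nabla u_\tau) \overline{u_\tau'} \to e^{ix \cdot \xi + i(\Phi - \Phi')} \zeta
\end{equation}
in $e^{2\delta\br{x}} L^1$. By Proposition \ref{prop:continuation},
\begin{equation} \label{vanishing}
Q(u_\tau, u_\tau') = \int \big( 2(A-A') \cdot Du_\tau + (q-q') u_\tau \big) \overline{u_\tau'} \,dx = 0.
\end{equation}

To find the magnetic field, take $\Phi = \mathcal{C}(\zeta \cdot A)$ and $\Phi' = \mathcal{C}(\zeta \cdot A')$. Divide \eqref{vanishing} by $\tau$ and let $\tau \to \infty$. Using \eqref{limits}, and then Lemma \ref{lemma:cauchy} with $f = \zeta \cdot (A-A')$, we get
\[
0 = \int e^{ix \cdot \xi + i(\Phi - \Phi')} \,\zeta \cdot (A-A') \,dx = \int e^{ix \cdot \xi} \,\zeta \cdot (A-A') \,dx.
\]
Adding the same identity with $\mu$ replaced by $-\mu$ shows that the vector $\int e^{ix \cdot \xi} (A-A') \,dx$ is annihilated by every unit vector $\nu \perp \xi$. It is therefore a multiple of $\xi$ for each $\xi \neq 0$, which means that $dA = dA'$.

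It remains to find the electric potential. By the Poincar\'e lemma, $A' - A = \nabla \alpha$ with $\alpha$ real. Since $\abs{\nabla \alpha} \leq Ce^{-\gamma_0\abs{x}}$, the function $\alpha$ has a limit along each ray from the origin, and its oscillation on the sphere $\abs{x} = r$ tends to zero as $r \to \infty$. So the limits are all equal, and we may take them to be zero. Integrating from infinity gives $\abs{\alpha} \leq Ce^{-\gamma_0\br{x}}$.

Keep $\Phi$ as before, but now choose $\Phi' = \Phi - \alpha$, which satisfies \eqref{transport}. Let $v = (1 - e^{-i\alpha}) u_\tau$. The decay of $\alpha$ and $\nabla \alpha$ implies $v \in X_{\tau\nu}^{-1}$. From $P' = P - (W - W')$ and $P' = e^{-i\alpha} P e^{i\alpha} - (V - V')$ we find
\[
P'v = (V-V') e^{-i\alpha} u_\tau - (W-W') u_\tau.
\]
We have $(P'v|u_\tau') = 0$ by \eqref{green}, so \eqref{vanishing} becomes
\[
\int (V-V') e^{-i\alpha} u_\tau \overline{u_\tau'} \,dx = 0.
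\]
By \eqref{limits}, $e^{-i\alpha} u_\tau \overline{u_\tau'} \to e^{ix \cdot \xi}$ in $e^{2\delta\br{x}} L^1$. Hence $\int e^{ix \cdot \xi} (V-V') \,dx = 0$ for all $\xi \in \mR^n$, and $V = V'$. \qed

\end{document}
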